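\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\rank}{rank}

\title[Approximation by rational distance sets]{Approximation by rational distance sets in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
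\begin{abstract}
We prove that any $N\le 1+2d/\sqrt3$ points of $\R^d$ can be moved arbitrarily little so that all their mutual distances become rational. We also prove that the rational points at rational distance from all vertices of a simplex in $\Q^d$ are dense in $\R^d$, which answers a question of Bremner and Ulas. In particular, Mordell's theorem on rational quadrilaterals extends to $d+2$ points in every dimension $d\ge2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subset of $\R^d$ is a \emph{rational distance set} if the distance between any two of its points is rational. An old problem of Schoenberg, taken up by Besicovitch \cite{BES}, asks whether every plane polygon is a limit of polygons with rational sides and diagonals. In arbitrary dimension the problem reads as follows: for which $N$ is every configuration of $N$ points in $\R^d$ a limit of rational distance sets? There is no difficulty for $N\le d+1$, since the edge lengths of a simplex can be varied independently. From $N=d+2$ onwards the distances satisfy algebraic relations, whose number grows quadratically with $N-d$.

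In the plane, Mordell \cite{MOR} settled the case $N=4$. Almering \cite{ALM} then showed that the points at rational distance from the vertices of a triangle with rational sides are dense, and this was extended to wider classes of triangles by Berry \cite{BER} and by Corvaja, Turchet and Zannier \cite{CTZ}. Less is known for $d\ge3$. Bremner and Ulas \cite[\S5]{BU} found a two-parameter family of rational points at rational distance from the vertices of a general tetrahedron in $\Q^3$, and asked whether such points are dense in the real topology. Qiu \cite{QIU} recently constructed infinite rational distance sets in affine general position in every dimension, but these lie on special curves. We know of no earlier solution of the approximation problem for any $d\ge3$ and $N\ge d+2$. For the related question of Erd\H os and Ulam, which concerns a single dense rational distance set, see \cite{SDZ}.

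We solve the case $N=d+2$ in every dimension, and show that the excess $N-d$ may be allowed to grow linearly with $d$.

\subsection{Results}

\begin{theorem}\label{main}
Let $d\ge2$ and let
\[
N\le 1+\frac{2d}{\sqrt3}.
\]
For all $P_1,\dots,P_N\in\R^d$ and all $\varepsilon>0$, there exist $P'_1,\dots,P'_N\in\R^d$ such that $\|P'_i-P_i\|<\varepsilon$ and $\|P'_i-P'_j\|\in\Q$ for all $i,j$.
\end{theorem}

\begin{note}
The theorem covers $d+2$ points for $d\ge7$, $d+3$ points for $d\ge13$ and $d+4$ points for $d\ge20$. The $P'_i$ are not required to have rational coordinates.
\end{note}

The combinatorial type of a simplicial polytope is unchanged by small motions of its vertices. Clearing denominators therefore gives the following.

\begin{corollary}
Every simplicial convex $d$-polytope with at most $1+2d/\sqrt3$ vertices has a realization in which all edges and all diagonals have integer length.
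\end{corollary}

Our second result holds without any lower bound on the dimension beyond $d\ge2$.

\begin{theorem}\label{simplex}
Let $d\ge2$, let $q$ be a positive definite quadratic form on $\Q^d$ which represents $1$, and let $p_0,\dots,p_d\in\Q^d$ be affinely independent. Then
\[
S=\{x\in\Q^d:\ q(x-p_i)\text{ is a square in }\Q\text{ for }i=0,\dots,d\}
\]
is dense in $\R^d$.
\end{theorem}

For $d=3$ and $q$ the sum of three squares, this answers the question of Bremner and Ulas affirmatively, for every non-degenerate tetrahedron. It also yields the analogue of Mordell's theorem.

\begin{corollary}\label{mordell}
For every $d\ge2$, the conclusion of Theorem \ref{main} holds with $N=d+2$.
\end{corollary}

\begin{remark}
We do not determine the largest $N$ for which approximation is possible. In particular, our results say nothing about five points in $\R^2$ or six points in $\R^3$. See Remark \ref{limit} for the limits of the method.
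\end{remark}

The proof of Theorem \ref{main} starts from the fact that a configuration in $\R^d$ is encoded by a symmetric matrix of rank at most $d+2$, whose entries we wish to make squares. The rank condition has high degree. If we prescribe the kernel $G$ of the matrix, however, it becomes a system of diagonal quadratic equations in the distances, defining an auxiliary variety $V_G$. We show that $V_G$ has $p$-adic points for large $p$ unless $G$ reduces modulo $p$ into a set of codimension two. A sieve then provides a rational $G$, close to the given real one, for which $V_G$ is everywhere locally soluble. Finally we apply the circle method to $V_G$. The coefficient matrix is sparse and many of its maximal minors vanish, but the symmetry of the complete graph supplies enough non-vanishing minors for H\"older's inequality to apply without loss.

Theorem \ref{simplex} is proved independently in Section \ref{sec:simplex}, by moving rational points along $d$ fibrations into curves of genus one.

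\subsection{Conventions}
All fields have characteristic different from $2$. Over any field $k$ we write $\|x\|^2=x_1^2+\dots+x_d^2$ for $x\in k^d$. Topological terms refer to the real or $p$-adic topology unless the Zariski topology is specified.

\subsection{Notation}
Theorem \ref{main} is clear for $N\le d+1$. Until the end of Section \ref{sec:proof} we therefore assume $d+2\le N\le1+2d/\sqrt3$, and put
\[
n=N+1,\quad r=d+2,\quad c=n-r,\quad s=\binom n2,\quad \rho=nc-\binom c2 .
\]
Let $E$ be the set of two-element subsets of $\{0,\dots,N\}$, which we call \emph{edges}. Thus $|E|=s$. For $y\in k^E$, let $M(y)$ be the symmetric $n\times n$ matrix with zero diagonal and off-diagonal entries $y_{ij}$.

The bound on $N$ is used only through the inequalities
\begin{equation}\label{ineq}
n\ge2c+5,\qquad s>4\rho .
\end{equation}
The first is equivalent to $d\ge c+3$, and holds because $1\le c<d/6$. For the second, note that $2\rho=n(n+1)-r(r+1)$, so that $s>4\rho$ is equivalent to $n(3n+5)<4r(r+1)$. Since $n\le2+2d/\sqrt3$, we have
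\[
n(3n+5)\le4d^2+\frac{34}{\sqrt3}\,d+22<4d^2+20d+24=4r(r+1).
\]

\section{Background}

\subsection{Distance matrices}\label{sec:dist}
Let $P=(P_1,\dots,P_N)$ be a configuration in $k^d$. Define $y(P)\in k^E$ by
\[
y(P)_{0i}=1,\qquad y(P)_{ij}=\|P_i-P_j\|^2\qquad(i,j\ge1),
\]
so that $M(y(P))$ is the Cayley--Menger matrix of $P$. It is the Gram matrix of the vectors
\[
v_0=(0,0,1),\qquad v_i=(1,P_i,\|P_i\|^2)\in k\times k^d\times k=k^r
\]
for the bilinear form $((a,x,b),(a',x',b'))\mapsto ab'+a'b-2\,x\cdot x'$.

\begin{definition}
The configuration $P$ is \emph{in general position} if any $r$ of the vectors $v_0,\dots,v_N$ are linearly independent.
\end{definition}

Over $\R$, this says that no $d+1$ of the points lie on a hyperplane and no $d+2$ lie on a sphere. It is the non-vanishing of a non-zero polynomial with integer coefficients, so it holds on a dense open set of configurations over $\R$ and over each $\Q_p$.

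\begin{lemma}\label{realize}
Let $P$ be a real configuration in general position and let $\varepsilon>0$. Suppose that $y\in\R^E$ is sufficiently close to $y(P)$ and that $\rank M(y)\le r$. Then there exist $P'_i\in\R^d$ with $\|P'_i-P_i\|<\varepsilon$ and
\[
\|P'_i-P'_j\|^2=\frac{y_{ij}}{y_{0i}\,y_{0j}}\qquad(1\le i<j\le N).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $D_{ij}=D_{ji}$, and put $D_{ii}=0$. Dividing row and column $i$ of $M(y)$ by $y_{0i}$ for each $i\ge1$ gives the matrix $(D_{ij})$ bordered by ones. Subtracting row and column $1$ from the later rows and columns, we find that $\rank M(y)=2+\rank\Gamma$, where
\[
\Gamma=\Bigl(\tfrac12(D_{1i}+D_{1j}-D_{ij})\Bigr)_{2\le i,j\le N}.
\]
So $\Gamma$ has rank at most $d$. It is close to the Gram matrix of the vectors $P_i-P_1$, the first $d$ of which form a basis of $\R^d$.

Put $P'_1=P_1$. Choose $P'_2,\dots,P'_{d+1}$ close to $P_2,\dots,P_{d+1}$ so that the Gram matrix of the $P'_i-P'_1$ is the leading $d\times d$ block of $\Gamma$. For $j>d+1$, define $P'_j$ by requiring that $(P'_i-P'_1)\cdot(P'_j-P'_1)=\Gamma_{ij}$ for $2\le i\le d+1$. Then $P'_j$ is close to $P_j$. A symmetric matrix of rank at most $d$ with invertible leading $d\times d$ block is determined by its first $d$ rows. Hence $\Gamma$ is the Gram matrix of all the $P'_i-P'_1$, as required.
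\end{proof}

\subsection{Arithmetic input}
We use the following standard results. The first is Ekedahl's sieve.

\begin{theorem}[{\cite{EKE}, \cite[Lems.~20, 21]{PS}}]\label{sieve}
Let $Z\subset\A^m_\Z$ be a closed subscheme whose generic fiber has codimension at least $2$, and suppose that $Z(\F_p)\ne\F_p^m$ for all primes $p>p_0$. Let $U_\infty\subset\R^m$ be a non-empty open cone, and for $p\le p_0$ let $U_p\subset\Z_p^m$ be non-empty and open. Then the set of vectors in $\Z^m$ which lie in $U_\infty$ and in each $U_p$, and whose reduction lies outside $Z(\F_p)$ for every $p>p_0$, has positive lower density.
\end{theorem}

\begin{theorem}[{Weil; see \cite[Thm.~11.23]{IK}}]\label{weil}
Let $p$ be an odd prime, let $\chi$ be the Legendre symbol, and let $f\in\F_p[t]$ be non-constant and squarefree. Then $\bigl|\sum_{t\in\F_p}\chi(f(t))\bigr|\le(\deg f-1)\sqrt p$.
\end{theorem}

Write $\psi(\theta)=\exp(2\pi i\theta)$.

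\begin{lemma}\label{weyl}
Let $w$ be a smooth function with compact support in $(0,\infty)$, and put $f(\theta)=\sum_{x\in\Z}w(x/X)\psi(\theta x^2)$.
\begin{enumerate}[label=(\roman*)]
\item For every $\epsilon>0$ we have $\int_0^1|f(\theta)|^4\,d\theta\ll X^{2+\epsilon}$.
\item Fix $0<\delta<1/3$ and let $X$ be large. If $|f(\theta)|\ge X^{1-\delta}$, then $|\theta-b/h|\le X^{3\delta-2}$ for some integers $b$ and $1\le h\le X^{3\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from orthogonality and Hua's lemma \cite[Lem.~2.5]{VAU}. For (ii), Dirichlet's theorem gives a reduced fraction $b/h$ with $h\le X^{2-3\delta}$ and $|h\theta-b|\le X^{3\delta-2}$. If $h>X^{3\delta}$, then Weyl's inequality \cite[Lem.~2.4]{VAU} and partial summation give $f(\theta)\ll X^{1-3\delta/2+\epsilon}$, contrary to the hypothesis.
\end{proof}

\begin{theorem}[Mazur \cite{MAZ}]\label{mazur}
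A rational torsion point on an elliptic curve over $\Q$ has order at most $12$.
\end{theorem}

\section{Auxiliary varieties}

Let $G$ be an $n\times c$ matrix over a field $k$, with rows $g_0,\dots,g_N$. Consider the linear map
\[
R_G:k^E\longrightarrow k^{n\times c},\qquad y\longmapsto M(y)G,
\]
and let $W_G$ be its kernel. We regard $R_G$ as a matrix with columns indexed by $E$. Its transpose is the completion matrix used by Singer and Cucuringu \cite{SC} in the study of low-rank matrices.

\begin{definition}
We denote by $V_G\subset\A^E$ the scheme defined by the conditions $(x_e^2)_{e\in E}\in W_G$ and $\prod_e x_e\ne0$. Explicitly, the equations are
\begin{equation}\label{system}
\sum_{j\ne i}x_{ij}^2\,g_j=0\qquad(i=0,\dots,N).
\end{equation}
\end{definition}

If $G$ has rank $c$, then $\rank M(y)\le n-c=r$ for all $y\in W_G$. In view of Lemma \ref{realize}, our aim is to find suitably placed rational points on some $V_G$.

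\begin{definition}
We say that $G$ is \emph{well spread} if any $c+1$ of its rows span $k^c$.
\end{definition}

The $(c+1)\times c$ matrices of rank less than $c$ form a subvariety of codimension $2$. Hence the matrices which are not well spread form a closed subscheme $Z\subset\A^{nc}_\Z$ whose generic fiber has codimension $2$.

\begin{proposition}\label{rank}
Let $G$ be well spread, and let $E'\subseteq E$ omit at most two edges. Then the restriction of $R_G$ to $k^{E'}$ has rank $\rho$. In particular, $R_G$ has rank $\rho$, and any two of the coordinate functions $y_e$ are linearly independent on $W_G$.
\end{proposition}

\begin{proof}
The annihilator of $R_G(k^{E'})$ consists of the $n\times c$ matrices $H$, with rows $h_i$, such that
\begin{equation}\label{annih}
h_i\cdot g_j+h_j\cdot g_i=0\qquad\text{for all }\{i,j\}\in E'.
\end{equation}
It contains the matrices $GA$ with $A$ skew-symmetric, which form a space of dimension $\binom c2$. We show that it contains nothing else.

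Let $H$ satisfy \eqref{annih}. Choose a set $I$ of $n-2$ indices such that every edge inside $I$ belongs to $E'$, and write $G_I,H_I$ for the submatrices with rows in $I$. Then
\[
D=H_IG_I^T+G_IH_I^T
\]
is diagonal. Let $i\in I$. By \eqref{ineq} we have $|I|\ge2c+3$, so $I\setminus\{i\}$ contains two disjoint sets of $c+1$ indices. Expressing $g_i$ in terms of the rows in each of them, we obtain $\lambda,\mu\in k^I$ with $\lambda^TG_I=\mu^TG_I=0$ and $\lambda_i=\mu_i=1$, whose supports meet only in $i$. Thus $D_{ii}=\lambda^TD\mu=0$, and so $D=0$.

Now let $\lambda\in k^I$ be any vector with $\lambda^TG_I=0$. Then $\lambda^TH_IG_I^T=0$, and hence $\lambda^TH_I=0$ because $G_I$ has rank $c$. It follows that $H_I=G_IA$ for some $c\times c$ matrix $A$. The equation $D=0$ becomes $G_I(A+A^T)G_I^T=0$, so $A$ is skew-symmetric. After subtracting $GA$ from $H$, we may suppose that $h_i=0$ for $i\in I$. Each $j\notin I$ is joined in $E'$ to at least $|I|-2\ge c+1$ indices $i\in I$, and for these \eqref{annih} gives $h_j\cdot g_i=0$. Therefore $h_j=0$, and the rank is $nc-\binom c2=\rho$.

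Finally, let $e\ne f$ be edges. The columns outside $\{e,f\}$ span the image of $R_G$, so the projection $(y_e,y_f):W_G\to k^2$ is surjective.
\end{proof}

\begin{definition}
A matrix of rank $\rho$ with columns indexed by $E$ is \emph{balanced} if there is a non-empty finite list $B_1,\dots,B_m$ of $\rho$-element subsets of $E$, each indexing linearly independent columns, such that all edges belong to the same number of the $B_l$.
\end{definition}

\begin{lemma}\label{balanced}
For all $G\in\Q^{n\times c}$ outside a proper Zariski closed subset, $R_G$ is balanced.
\end{lemma}

\begin{proof}
Suppose first that the entries of $G$ are independent indeterminates. By Proposition \ref{rank}, some set $B$ of $\rho$ edges indexes linearly independent columns. A permutation $\sigma$ of $\{0,\dots,N\}$ permutes the indeterminates and, correspondingly, the rows and columns of $R_G$. Hence $\sigma B$ also indexes linearly independent columns. The symmetric group is transitive on $E$, so all edges occur equally often in the list $(\sigma B)_\sigma$. For $G$ outside a proper Zariski closed subset, $G$ is well spread and these finitely many sets of columns remain independent.
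\end{proof}

\section{Local solubility}

We treat the real place and the small primes by approximation, and the large primes by reduction.

\begin{lemma}\label{small}
Let $k$ be $\R$ or $\Q_p$, and let $P$ be a configuration in $k^d$ in general position. Let $\mathcal U$ be a neighbourhood of $y(P)$ in $k^E$. Then there is a non-empty open set of matrices $G\in k^{n\times c}$, stable under multiplication by $k^\times$, for which $W_G$ meets $\mathcal U$.
\end{lemma}

\begin{proof}
The vectors $v_0,\dots,v_N$ of Section \ref{sec:dist} span $k^r$, so their linear relations form a space of dimension $c$. Let $G_*$ be a matrix whose columns are a basis of this space (a Gale transform of the $v_i$). Since $M(y(P))$ is the Gram matrix of the $v_i$, we have $y(P)\in W_{G_*}$. No non-zero relation is supported on $r$ indices, so any $c$ rows of $G_*$ are independent.

All $G$ near $G_*$ are therefore well spread, and $R_G$ has constant rank $\rho$ there by Proposition \ref{rank}. It follows that $W_G$ varies continuously with $G$, and meets $\mathcal U$ when $G$ is close enough to $G_*$. Scaling $G$ does not change $W_G$.
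\end{proof}

\begin{corollary}\label{padic}
For every prime $p$ there is a non-empty open set $U_p\subset\Z_p^{n\times c}$ such that $V_G(\Q_p)\ne\emptyset$ for all $G\in U_p$.
\end{corollary}

\begin{proof}
The set $\mathcal U\subset\Q_p^E$ of vectors whose coordinates are non-zero squares is open. It contains $y(P)$ for the configuration $P_i=(i,0,\dots,0)$, and hence for a nearby configuration in general position. Apply Lemma \ref{small} and scale.
\end{proof}

\begin{lemma}\label{large}
There exists $p_0=p_0(n)\ge n$ with the following property. If $p>p_0$ and the reduction of $G\in\Z^{n\times c}$ modulo $p$ is well spread, then $V_G(\Q_p)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $W\subset\F_p^E$ be the kernel of $R_G$ modulo $p$. By Proposition \ref{rank}, the coordinate functions on $W$ are pairwise linearly independent. A vector space over $\F_p$ is not a union of fewer than $p$ hyperplanes. So for $p>s^2$ we may choose $a\in W$ with all $a_e\ne0$, and then $b\in W$ with the ratios $b_e/a_e$ pairwise distinct. Expanding the product and applying Theorem \ref{weil}, we obtain
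\[
\sum_{t\in\F_p}\ \prod_{e\in E}\bigl(1+\chi(a_et+b_e)\bigr)=p+O_s(\sqrt p).
\]
The values of $t$ for which some $a_et+b_e$ vanishes contribute $O_s(1)$. Hence, for large $p$, some vector of $W$ has all its coordinates non-zero squares.

The matrix $G$ is also well spread over $\Q_p$, so $R_G$ has rank $\rho$ over both $\Q_p$ and $\F_p$. Its kernel in $\Z_p^E$ therefore surjects onto $W$. Since $p$ is odd, the coordinates of any lift of our vector are squares of units.
\end{proof}

\begin{proposition}\label{choice}
Let $P$ be a real configuration in general position, and let $\mathcal U$ be a neighbourhood of $y(P)$ in $\R^E$. There exists a well spread $G\in\Z^{n\times c}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $R_G$ is balanced;
\item the real kernel of $R_G$ meets $\mathcal U$;
\item $V_G(\Q_p)\ne\emptyset$ for every prime $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
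Let $Z$ be the scheme of matrices which are not well spread, and take $p_0$ from Lemma \ref{large}. For $p>p_0$, the matrix with rows $(1,i,\dots,i^{c-1})$, $0\le i\le N$, lies outside $Z(\F_p)$. Apply Theorem \ref{sieve} with the cone $U_\infty$ given by Lemma \ref{small} and the sets $U_p$ of Corollary \ref{padic}. Together with Lemma \ref{large}, this shows that the well spread integer matrices satisfying (ii) and (iii) have positive lower density. They are therefore Zariski dense, and one of them satisfies (i) by Lemma \ref{balanced}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

It remains to pass from local to global points. Systems of $\rho$ diagonal quadratic equations in more than $4\rho$ variables are a classical application of the circle method; see Cook \cite{COO} and Br\"udern--Cook \cite{BC}, and Rome--Yamagishi \cite{RY} for another use of such systems with sparse coefficients. We give the argument under the precise hypothesis that we have established.

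\begin{proposition}\label{circle}
Let $A$ be a balanced integer matrix of rank $\rho$, with $\rho$ rows and $s>4\rho$ columns. Suppose that the system
\begin{equation}\label{diag}
A\,(x_e^2)_{e\in E}=0
\end{equation}
has a solution in $(\Q_p^\times)^E$ for every prime $p$. Then every solution $\xi\in(0,\infty)^E$ is a limit of rational solutions.
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_m$ be as in the definition of a balanced matrix, and put $\kappa=s/\rho>4$. Each edge lies in exactly $m/\kappa$ of the $B_l$. For non-negative functions $F_e$ on any measure space and any $u>0$, H\"older's inequality therefore gives
\begin{equation}\label{holder}
\int\prod_{e\in E}F_e^{u/\kappa}\le\prod_{l=1}^m\Bigl(\int\prod_{e\in B_l}F_e^{u}\Bigr)^{1/m}.
\end{equation}

Let $L_e$ be the linear form in $\alpha=(\alpha_1,\dots,\alpha_\rho)$ whose coefficients are the column $e$ of $A$. For each $l$, the map $\alpha\mapsto(L_e(\alpha))_{e\in B_l}$ is an endomorphism of $(\R/\Z)^\rho$ which has finite kernel and preserves Haar measure.

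Choose smooth functions $w_e\ge0$ with $w_e(\xi_e)>0$, supported in arbitrarily short compact subintervals of $(0,\infty)$. Define $f_e$ from $w_e$ as in Lemma \ref{weyl}. The integer solutions of \eqref{diag}, counted with weight $\prod_ew_e(x_e/X)$, number
\[
\mathcal N(X)=\int_{(\R/\Z)^\rho}\prod_{e\in E}f_e(L_e(\alpha))\,d\alpha .
\]
Since the system is homogeneous, it suffices to show that $\mathcal N(X)>0$ for large integers $X$. Implied constants may depend on $A$ and on the weights.

\emph{Minor arcs.} Put $\eta=1/(4\rho+6)$ and $\delta=\eta/(4\rho)$. Let $\mathfrak M$ be the set of $\alpha=a+\beta$, where $a\in(\Q/\Z)^\rho$ has order at most $X^\eta$ and $|\beta|\le X^{\eta-2}$. For large $X$ these neighbourhoods of the points $a$ are disjoint.

Suppose that $|f_e(L_e(\alpha))|\ge X^{1-\delta}$ for all $e\in B_1$. Applying Lemma \ref{weyl}(ii) and inverting the submatrix with columns $B_1$, we find that $\alpha$ lies within $O(X^{3\delta-2})$ of a point of order $O(X^{3\rho\delta})$. Hence $\alpha\in\mathfrak M$ when $X$ is large. So outside $\mathfrak M$ we have $\prod_e|f_e(L_e(\alpha))|\ll X^{s-\delta}$. On the other hand, \eqref{holder} with $u=4$ and Lemma \ref{weyl}(i) give
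\[
\int_{(\R/\Z)^\rho}\prod_{e\in E}|f_e(L_e(\alpha))|^{4/\kappa}\,d\alpha\ll X^{2\rho+\epsilon}.
\]
The complement of $\mathfrak M$ thus contributes
\[
\ll X^{(s-\delta)(1-4/\kappa)+2\rho+\epsilon}=X^{s-2\rho-\delta(1-4/\kappa)+\epsilon}=o(X^{s-2\rho}),
\]
provided that $\epsilon$ is small enough.

\emph{Major arcs.} For $b/h\in\Q/\Z$ and $\theta\in\R$, put
\[
\gamma(b/h)=\frac1h\sum_{x\bmod h}\psi(bx^2/h),\qquad I_e(\theta)=\int_\R w_e(x)\psi(\theta x^2)\,dx .
\]
For $\alpha=a+\beta\in\mathfrak M$, splitting into residue classes and comparing sums with integrals gives
\[
f_e(L_e(\alpha))=X\gamma(L_e(a))\,I_e(X^2L_e(\beta))+O(X^{2\eta}).
\]
The measure of $\mathfrak M$ is $O(X^{(2\rho+1)\eta-2\rho})$. The error terms therefore contribute $O(X^{s-2\rho-1+(2\rho+3)\eta})$, which is $o(X^{s-2\rho})$. The main terms give $X^{s-2\rho}$ times truncations of
\[
\mathfrak S=\sum_{a\in(\Q/\Z)^\rho}\ \prod_{e\in E}\gamma(L_e(a)),\qquad
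\mathfrak J=\int_{\R^\rho}\prod_{e\in E}I_e(L_e(\beta))\,d\beta .
\]

Both converge absolutely. Indeed, $|\gamma(t)|\le(2/h)^{1/2}$ when $t$ has order $h$, so
\[
\sum_{t\in\Q/\Z}|\gamma(t)|^\kappa\ll\sum_{h\ge1}h^{1-\kappa/2}<\infty,
\]
and we apply \eqref{holder} with $u=\kappa$ and counting measure. As for $\mathfrak J$, each $I_e$ decays rapidly because the support of $w_e$ avoids $0$, and the forms $L_e$ with $e\in B_1$ are independent. We conclude that
\[
\mathcal N(X)=(\mathfrak S\mathfrak J+o(1))\,X^{s-2\rho}.
\]

\emph{Positivity.} The map $x\mapsto A\,(x_e^2)_e$ has Jacobian of rank $\rho$ wherever all $x_e$ are non-zero. The series $\mathfrak S$ is the absolutely convergent product of the local densities
\[
\lim_{j\to\infty}p^{-j(s-\rho)}\,\#\{x\bmod p^j:\ A\,(x_e^2)_e\equiv0\bmod p^j\}.
\]
Each of these is positive by Hensel's lemma, since after scaling we have a non-singular solution in $\Z_p^E$. Hence $\mathfrak S>0$. By Fourier inversion, $\mathfrak J$ is the value at $0$ of the density of the push-forward of $\prod_ew_e(x_e)\,dx$ under the same map. This map is a submersion on the support of the weight, it sends $\xi$ to $0$, and the weight is positive at $\xi$. Hence $\mathfrak J>0$.
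\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a small perturbation we may assume that $P=(P_1,\dots,P_N)$ is in general position. Let $\mathcal U\subset(0,\infty)^E$ be an open neighbourhood of $y(P)$ which is small enough for Lemma \ref{realize}, and let $G$ be given by Proposition \ref{choice}. Choose $\rho$ independent rows of $R_G$ to form a matrix $A$. It has the same kernel as $R_G$, so it is balanced.

There is a point $\xi\in V_G(\R)$ with positive coordinates such that $(\xi_e^2)_e\in\mathcal U$. By \eqref{ineq} and Proposition \ref{circle}, there is then a point $x\in V_G(\Q)$ with positive coordinates such that $y=(x_e^2)_e\in\mathcal U$. As $M(y)G=0$ and $G$ has rank $c$, we have $\rank M(y)\le r$. Lemma \ref{realize} now provides points $P'_i$ within $\varepsilon$ of the $P_i$ with
\[
\|P'_i-P'_j\|=\frac{x_{ij}}{x_{0i}\,x_{0j}}\in\Q\qquad(i\ne j).\qedhere
\]
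\end{proof}

\begin{remark}\label{limit}
The constant $2/\sqrt3$ comes from the condition $s>4\rho$, which is the square-root barrier for the system \eqref{system}. The local part of the argument needs only $n\ge2c+5$, that is, $N\le2d-2$. A naive heuristic also points to a threshold near $2d$. Up to translation there are about $X^{d(N-1)}$ integer configurations of diameter about $X$, and each squared distance should be a square with probability about $1/X$. This leaves the exponent $(N-1)(d-N/2)$. We have no proof of approximation in that larger range.
\end{remark}

\section{Points at rational distance from a simplex}\label{sec:simplex}

In this section we prove Theorem \ref{simplex} and Corollary \ref{mordell}. The notation of the previous sections is no longer in force. The use of several genus one fibrations to obtain real density goes back to Swinnerton-Dyer \cite{SD}; see also Logan, McKinnon and van Luijk \cite{LMV}, and \cite{BER,CTZ} for $d=2$.

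Write $\langle\ ,\ \rangle$ for the symmetric bilinear form with $\langle x,x\rangle=q(x)$. Define $Y\subset\A^d\times\A^{d+1}$ by
\[
z_i^2=q(x-p_i)\qquad(i=0,\dots,d).
\]
The set $S$ is the projection of $Y(\Q)$ to the first factor. The projection $Y(\R)\to\R^d$ is a local diffeomorphism over $U=\R^d\setminus\{p_0,\dots,p_d\}$. For $j=1,\dots,d$, let
\[
\pi_j:Y\longrightarrow\A^{d-1},\qquad(x,z)\longmapsto(z_i-z_0)_{i\ne0,j}.
\]

\subsection{The fibrations}
The maps $\pi_j$ differ only by a relabelling of the vertices, so we describe $\pi_d$. Translate so that $p_0=0$. Let $H$ be the span of $p_1,\dots,p_{d-1}$, and write $p_d=p'+\nu$ with $p'\in H$ and $\nu\perp H$. Put $\eta=q(\nu)>0$. We use coordinates $x=y+h\nu$ with $y\in H$, and abbreviate $z=z_0$ and $w=z_d$.

On the fiber over $t=(t_1,\dots,t_{d-1})$, subtracting the equation for $i=0$ from the others gives
\begin{align*}
2\langle y,p_i\rangle&=q(p_i)-t_i^2-2t_iz\qquad(1\le i<d),\\
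2\eta h&=q(p_d)-2\langle y,p'\rangle-(w^2-z^2).
\end{align*}
Thus $y=a(t)z+b(t)$, where $a:\A^{d-1}\to H$ is a linear isomorphism and $b$ is polynomial, and $h$ is a polynomial in $t,z,w$. The remaining equation $q(y)+\eta h^2=z^2$ identifies $Y$ with the hypersurface
\begin{equation}\label{fiber}
\bigl(w^2-z^2+2\langle y,p'\rangle-q(p_d)\bigr)^2=4\eta\bigl(z^2-q(y)\bigr)
\end{equation}
in the variables $t,z,w$.

Put $u=w-z$ and $v=w+z$. Then \eqref{fiber} has bidegree $(2,2)$ in $(u,v)$, and the coefficient of $u^2v^2$ is $1$. Let $C_t\subset\PP^1\times\PP^1$ be the curve it defines. Its points with $v=\infty$ are given by
\begin{equation}\label{infty}
\bigl(u+\langle a(t),p'\rangle\bigr)^2=\eta\bigl(1-q(a(t))\bigr).
\end{equation}
Its points with $u=\infty$ are their images under the symmetry $(u,v)\mapsto(-v,-u)$.

\begin{lemma}\label{smooth}
For general $t$, the curve $C_t$ is smooth, and hence has genus one.
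\end{lemma}

\begin{proof}
At a singular point of $Y_{\mathbb C}$ there is a set $I$ of indices such that $z_i=0$ for $i\in I$ and the vectors $x-p_i$, $i\in I$, are linearly dependent. The $p_i$ are affinely independent, so $x$ lies in the complex affine span of the $p_i$ with $i\in I$. The only point of this span at which the $q(x-p_i)$, $i\in I$, all agree is the circumcentre, which is real. Since $q$ is definite and these values vanish, $x$ is one of the $p_i$.

Thus $Y$ has finitely many singular points, and the general fiber of $\pi_d$ is smooth by generic smoothness. When $q(a(t))\ne1$, equation \eqref{infty} has distinct roots, so $C_t$ is also smooth at infinity.
\end{proof}

On a smooth $C_t$, let $\iota_u$ and $\iota_v$ be the covering involutions of the degree-$2$ maps $u$ and $v$. Their composite $\tau=\iota_u\circ\iota_v$ is translation by a point $\tau_t$ of the Jacobian of $C_t$, namely the difference of the two divisor classes of degree $2$. This point is rational when $t$ is.

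\begin{lemma}\label{order}
On the generic fiber, $\tau$ has infinite order.
\end{lemma}

\begin{proof}
Consider the real point $Q\in Y$ with $x=p_d$, $w=0$ and $z_i=\sqrt{q(p_d-p_i)}$ for $i<d$. Near $x=p_d$, the functions $z_i=\sqrt{q(x-p_i)}$ with $i<d$ are analytic. Their gradients at $p_d$ with respect to $q$ are linearly independent unit vectors $n_0,\dots,n_{d-1}$. Hence the level set of $(z_i-z_0)_{0<i<d}$ through $p_d$ is a smooth arc parametrized by $z$. Its tangent vector $\xi=dx/dz$ satisfies $\langle n_i,\xi\rangle=1$ for all $i<d$. Since $d\ge2$, the Cauchy--Schwarz inequality gives $\sigma:=\sqrt{q(\xi)}>1$.

Along this arc we have $w^2=q(x-p_d)$. So the fiber through $Q$ has a node at $Q$, with branches on which $dw/dz=\pm\sigma$ at $Q$. The slopes $du/dv$ of the branches are $\lambda$ and $\lambda^{-1}$, where
\[
\lambda=\frac{\sigma-1}{\sigma+1}\in(0,1).
\]

In particular, when $t$ and $u$ are given their values at $Q$, equation \eqref{fiber} becomes a polynomial in $v$ with a root of multiplicity exactly $2$ at $Q$. Its coefficient of $v^2$ is then non-zero. The involution $\iota_u$ exchanges the two roots, so it is regular on $Y$ near $Q$, fixes $Q$, and interchanges the two branches. The same holds for $\iota_v$.

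In the coordinates $(u,v)$, the involution $\iota_v$ takes the tangent vector $(\lambda,1)$ of the first branch to $(\lambda^{-1},1)$, and $\iota_u$ takes the latter to $(\lambda^{-1},\lambda^{-2})$. So $\tau$ preserves the first branch and acts on its tangent line by $\lambda^{-2}$. If $\tau^m$ were the identity on the generic fiber for some $m\ge1$, it would be the identity near $Q$, since every component of the hypersurface \eqref{fiber} dominates the base. This is impossible, as $\lambda^{-2m}\ne1$.
\end{proof}

\begin{proposition}\label{spread}
For each $j$ there is a proper Zariski closed subset $\Sigma_j\subset\A^{d-1}$ with the following property. For $t\notin\Sigma_j$ the compactified fiber $C_t$ of $\pi_j$ is smooth, and if $t$ is rational, then $C_t(\Q)$ is dense in every connected component of $C_t(\R)$ that it meets.
\end{proposition}

\begin{proof}
By Lemmas \ref{smooth} and \ref{order}, we may choose $\Sigma_j$ so that, outside it, $C_t$ is smooth and $m\tau_t\ne0$ for $1\le m\le12$. For rational $t\notin\Sigma_j$, the point $\tau_t$ has infinite order by Theorem \ref{mazur}. The multiples of $2\tau_t$ are then dense in the identity component of the real points of the Jacobian, which is a circle. This circle acts transitively on each component of $C_t(\R)$.
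\end{proof}

\subsection{Proof of Theorem \ref{simplex}}
Let $\Omega$ be the closure of $S$ in $\R^d$.

\begin{lemma}\label{seed}
The interior of $\Omega$ is non-empty.
\end{lemma}

\begin{proof}
The ellipsoid $q=1$ has a rational point, so its rational points are dense in its real points. If $a(t)+h\nu$ is one of them, then $t$ is rational and the right-hand side of \eqref{infty} equals $(\eta h)^2$. Both points of $C_t$ with $v=\infty$ are therefore rational for a set of rational $t$ which is dense in the region $q(a(t))<1$.

Take a real $t_0\notin\Sigma_d$ in this region, and one of the two real points of $C_{t_0}$ with $v=\infty$. Near this point, the real locus of the family $(C_t)$ is the product of a neighbourhood of $t_0$ with an interval, and $v=\infty$ is a section. For a dense set of $t$, the interval over $t$ contains a rational point. By Proposition \ref{spread}, rational points are dense in each such interval, and hence in the product. Removing the points at infinity leaves a non-empty open subset of $Y(\R)$ in which $Y(\Q)$ is dense. The part of it lying over $U$ projects onto a non-empty open subset of $\R^d$ contained in $\Omega$.
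\end{proof}

\begin{lemma}\label{box}
Every $x_0\in U$ has an open neighbourhood $O$ with the following property: if $O$ meets the interior of $\Omega$, then $O\subset\Omega$.
\end{lemma}

\begin{proof}
The unit vectors $n_i=(x_0-p_i)/\sqrt{q(x_0-p_i)}$, $0\le i\le d$, span $\R^d$. Up to scaling they therefore satisfy a unique linear relation $\sum_i\lambda_in_i=0$. Choose signs $\epsilon_i=\pm1$ with $\epsilon_i\lambda_i\ge0$. The relation among the vectors $\epsilon_in_i$ has coefficients $|\lambda_i|$, whose sum is non-zero. So these vectors are affinely independent.

Lift $U$ to $Y(\R)$ by $z_i=\epsilon_i\sqrt{q(x-p_i)}$. The gradient of $z_i$ at $x_0$ is $\epsilon_in_i$. It follows that
\[
(z_1-z_0,\ \dots,\ z_d-z_0)
\]
is a system of local coordinates at $x_0$. Let $O$ be an open box around $x_0$ in these coordinates. On $O$, the map $\pi_j$ forgets the $j$th coordinate. By Proposition \ref{spread}, if $x\in S\cap O$ and $\pi_j(x)\notin\Sigma_j$, then $\Omega$ contains the whole segment of $O$ through $x$ in the $j$th direction.

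Suppose that $\Omega$ contains a non-empty open box $O'\subset O$. The points $x\in S\cap O'$ with $\pi_j(x)\notin\Sigma_j$ are dense in $O'$. As $\Omega$ is closed, it contains the box obtained from $O'$ by enlarging its $j$th side to that of $O$. Doing this for $j=1,\dots,d$ in turn shows that $O\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
By Lemmas \ref{seed} and \ref{box}, the interior of $\Omega$ meets $U$ in a non-empty set which is open and closed in $U$. Since $d\ge2$, the set $U$ is connected. Hence $U\subset\Omega$, and $\Omega=\R^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mordell}]
Move the first $d+1$ points slightly so that they become the vertices $p_0,\dots,p_d$ of a non-degenerate simplex with rational edge lengths. Take $p_0$ as origin and the vectors $p_i-p_0$ as a basis. In these coordinates the vertices are rational, and the squared Euclidean norm is a positive definite form $q$ with rational coefficients. It represents $1$ because $q(p_1-p_0)$ is a non-zero square. By Theorem \ref{simplex}, the last point is a limit of points at rational distance from all the $p_i$.
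\end{proof}

\end{document}
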